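\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rev}{\mathrm{rev}}

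\begin{document}
\title{Effective rank-finiteness for $G$-crossed braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Frobenius-Perron dimension of a $G$-crossed braided fusion category by an explicit doubly exponential function of its rank. This makes the rank-finiteness theorems for modular and braided fusion categories effective. The proof is a study of the denominators in the class equation. It also gives rank-finiteness for fusion categories, braided or not, whose dimension has odd prime degree or lies in a fixed number field of odd degree.
\end{abstract}
\maketitle

\section{Introduction}

Ostrik asked in \cite{O1} whether only finitely many fusion categories can share a given rank. The answer is positive for weakly integral categories \cite{ENO}, for modular categories \cite{BNRW}, and for braided and $G$-crossed braided categories \cite{JMNR}. Beyond these classes there are results in small rank \cite{O1,O3,DPP}. In the weakly integral case Landau's argument \cite{La} gives an actual bound, namely $\FPdim(\C)<2^{2^{r-1}}$ in rank $r$ (cf.\ \cite{BR}). In contrast, the theorems of \cite{BNRW} and \cite{JMNR} rest on Evertse's theorem on $S$-unit equations \cite{Ev}, which does not control the size of the solutions. No explicit bound on the dimension has been available even for modular categories, see \cite[Section 4.3]{Atlas}. The purpose of this article is to supply one. We prove (Theorem~\ref{braided} and Corollary~\ref{crossed}) that every $G$-crossed braided fusion category $\C$ of rank $r$ satisfies
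\[
\log_2\FPdim(\C)\leq 2^{r-1}+10^4\,r^{16}\,2^{r/2},
\]
whatever the group $G$, and with no sphericality or non-degeneracy assumption. The leading term is that of the weakly integral bound. In particular, $\FPdim(\C)\leq 2^{2^r}$ for $r\geq 300$.

What blocks Landau's argument is that the terms of the class equation are irrational, so that a small formal codegree may have huge Galois conjugates. We collect the terms that are rational multiples of one another and bound the denominators of the resulting partial sums. The Galois action on the Drinfeld center shows that a large denominator forces a unit, together with all its conjugates, to be congruent to $1$ modulo a large prime power. A comparison with cyclotomic units rules this out. The $S$-unit theorem is not used, and the only Diophantine approximation involved is the box principle.

These tools do not need a braiding. In the last section we bound the dimension of an arbitrary fusion category in terms of its rank and the primes dividing its global dimension. Using a theorem of Corvaja and Zannier \cite{CZ}, we also prove that there are finitely many fusion categories of a given rank whose Frobenius-Perron dimension lies in a fixed number field of odd degree, or has odd prime degree over $\QQ$. Ostrik's question in full generality is not settled here; see Remark~\ref{open}.

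\section{Preliminaries}

All categories are over $\mathbb{C}$, and $\log$ is the natural logarithm. Our general references are \cite{EGNO} and \cite{DGNO}. A braided fusion category is \emph{slightly degenerate} if its symmetric center is the category of super vector spaces.

Let $\C$ be a fusion category with Grothendieck ring $\Gr(\C)$, and let $\tau(x)$ be the coefficient of $\be$ in $x\in\Gr(\C)\otimes\mathbb{C}$. The \emph{formal codegrees} $f_E$ of $\C$ are indexed by the irreducible representations $E$ of $\Gr(\C)\otimes\mathbb{C}$ and determined by
\begin{equation}\label{trace}
\tau(x)=\sum_E\frac{\Tr_E(x)}{f_E},
\end{equation}
see \cite{O2,O3}. They are positive algebraic integers, and a Galois conjugate of a formal codegree is again one. If $\dim(E)=1$ then $f_E$ is the eigenvalue on $E$ of $\sum_X[X][X^*]$, the sum being over simple objects. In particular, $\FPdim(\C)$ is a formal codegree. Taking $x=1$ gives the \emph{class equation}
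\begin{equation}\label{class}
\sum_E\frac{\dim(E)}{f_E}=1.
\end{equation}
Note that $\sum_E\dim(E)\leq\rank(\C)$.

Suppose that $\C$ is spherical, so that its center $\Z(\C)$ is modular. Let $S$ be the symmetric unitary $S$-matrix of $\Z(\C)$, normalized by $S_{\be A}=\dim(A)/\dim(\C)$. Let $T=\mathrm{diag}(\theta_A)$ be the matrix of twists and let $N$ be its order. For $a\in(\ZZ/N\ZZ)^\times$ let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$ of $\QQ(\zeta_N)$. We use the following four facts.
\begin{enumerate}
\item[(Z1)] The entries of $S$ lie in $\QQ(\zeta_N)$. Sending $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $S$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $T$ defines a representation of $SL_2(\ZZ/N\ZZ)$ \cite[Theorems 6.7 and 7.1]{NS}.
\item[(Z2)] The matrix $\sigma_a(S)S^{-1}$ is a signed permutation matrix, and $\sigma_a(S)=T^aST^{a^{-1}}ST^a$. The set of twists is stable under $\theta\mapsto\theta^{a^2}$ \cite[Theorem II and Lemma 4.2]{DLN}.
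\item[(Z3)] A prime divides the norm of $\dim(\C)$ if and only if it divides $N$. This is the Cauchy theorem of \cite{BNRW}.
\item[(Z4)] For each $E$ there is a simple object $A_E$ of $\Z(\C)$ with $\theta_{A_E}=1$ and $\dim(A_E)=\dim(\C)/f_E$, such that the image in $\Gr(\C)$ of any simple object $B$ of $\Z(\C)$ acts on $E$ by the scalar $S_{BA_E}/S_{\be A_E}$ \cite[Theorems 2.5 and 2.13]{O3}.
\end{enumerate}

An arbitrary fusion category $\C$ has a \emph{sphericalization} $\tilde\C$ \cite[Remark 3.1 and Proposition 5.14]{ENO}. Its simple objects are the pairs $(X,j)$, where $X$ is simple in $\C$ and $j:X\to X^{**}$ is one of the two isomorphisms for which $\Tr(j)^2$ is the squared norm $|X|^2$. Passing to $\tilde\C$ doubles both $\dim$ and $\FPdim$. Each $E$ pulls back along the surjection $\Gr(\tilde\C)\to\Gr(\C)$ to an irreducible representation with formal codegree $2f_E$. By (Z1) and (Z4), it follows that the formal codegrees of any fusion category $\C$ are cyclotomic integers dividing $\dim(\C)$.

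We need Landau's argument in the following form.

\begin{lemma}\label{landau}
Let $M,w_1,\dots,w_k$ be positive integers and put $w=\sum_i w_i$. Let $x_1\leq\dots\leq x_k$ be positive reals with $\sum_i w_i/x_i=1/M$. If $x_1,\dots,x_{j-1}$ are integers then $x_j\leq(wM)^{2^{j-1}}$.
\end{lemma}
\begin{proof}
The number $1/M-\sum_{i<j}w_i/x_i$ is positive, hence at least $1/(Mx_1\cdots x_{j-1})$, and it is at most $w/x_j$. So $x_j\leq wMx_1\cdots x_{j-1}$, and the claim follows by induction.
\end{proof}

For $M=1$ a sharper result is due to Curtiss \cite{Cu}. It implies that if $1$ is a sum of $t$ unit fractions then every denominator is less than $2^{2^{t-1}}$. In particular, this number bounds the order of a finite group with $t$ irreducible representations.

\section{Rational classes of formal codegrees}

In this section we reduce the problem of bounding $\FPdim(\C)$ to that of bounding a denominator, and we show that this denominator is governed by congruences between units.

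The following notation is used in the rest of the article. For a fusion category $\C$, let $\kappa$ be the number of distinct formal codegrees, and put
\[
K=\QQ(\FPdim(\C)),\qquad \Gamma=\Gal(K/\QQ),\qquad n=[K:\QQ].
\]
The field $K$ is real and abelian, and $n\leq\kappa\leq\rank(\C)$. Let $\OK$ be its ring of integers and $\U$ its group of totally positive units. For $u\in\U$ put
\[
\|u\|=\max_{\sigma\in\Gamma}|\log\sigma(u)|.
\]
This is a $\Gamma$-invariant norm on the free abelian group $\U$. If $u\neq1$ then some conjugate of the algebraic integer $u-1$ has absolute value at least $1$. So some conjugate of $u$ is at least $2$, and
\begin{equation}\label{gap}
\|u\|\geq\log2\qquad\text{for all } u\in\U,\ u\neq1.
\end{equation}

The next proposition is the mechanism behind Ostrik's theorem that formal codegrees are $d$-numbers \cite{O2}. Closely related statements appear in \cite{GS} and \cite{Sch}.

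\begin{proposition}\label{units}
All formal codegrees of $\C$ lie in $K$. For each $\sigma\in\Gamma$ there is an object $U_\sigma$ of $\C$ whose class acts on every $E$ by the scalar $f_E/\sigma(f_E)$. This scalar belongs to $\U$.
\end{proposition}
\begin{proof}
Let $\sigma\in\Gal(\overline\QQ/\QQ)$ and assume first that $\C$ is spherical. By (Z2) there are a simple object $B$ of $\Z(\C)$ and a sign $\epsilon$ such that $\sigma(S_{\be A})=\epsilon S_{BA}$ for all $A$. Let $U_\sigma$ be the image of $B$ in $\C$. Since $S_{\be A_E}=1/f_E$, (Z4) shows that $[U_\sigma]$ acts on $E$ by $\epsilon f_E/\sigma(f_E)$. Taking $E=\FPdim$ gives $\epsilon=1$. For general $\C$, let $U_\sigma$ be the image in $\C$ of the object just constructed for $\tilde\C$.

If $\sigma$ fixes $\FPdim(\C)$ then $\FPdim(U_\sigma)=1$, so $U_\sigma$ is invertible. Its eigenvalues are then positive roots of unity, so $\sigma$ fixes every $f_E$. Thus $f_E\in K$. Finally, $f_E/\sigma(f_E)$ is totally positive and has norm $1$, and it is an algebraic integer because it is an eigenvalue of an element of $\Gr(\C)$.
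\end{proof}

\begin{definition}
Two representations $E$ and $E'$ lie in the same \emph{rational class} if $f_E/f_{E'}\in\QQ$. The \emph{mass} of a rational class $\Lambda$ is
\[
m(\Lambda)=\sum_{E\in\Lambda}\frac{\dim(E)}{f_E}.
\]
Let $M_\Lambda$ be the least positive integer with $M_\Lambda m(\Lambda)\in\OK$. The \emph{denominator} of $\C$ is $M=M(\C)=\max_\Lambda M_\Lambda$.
\end{definition}

For $E\in\Lambda$, the unit $\lambda_\sigma(\Lambda)=f_E/\sigma(f_E)$ does not depend on $E$, and it equals $\sigma(m(\Lambda))/m(\Lambda)$. If $K=\QQ$ there is a single class and $M=1$.

\begin{proposition}\label{reduction}
We have $\|\lambda_\sigma(\Lambda)\|\leq n\log M$ for all $\sigma$ and $\Lambda$, and
\[
\log\FPdim(\C)\leq 2^{\kappa/n-1}\log\bigl(\rank(\C)M\bigr)+n\log M.
\]
\end{proposition}
\begin{proof}
By \eqref{class} and its conjugates, all conjugates of $m(\Lambda)$ lie in $(0,1]$. Their product is at least $M^{-n}$, since $M_\Lambda m(\Lambda)$ has norm at least $1$. So they all lie in $[M^{-n},1]$. This proves the first claim.

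Let $\Lambda$ be the class of $\FPdim$, and let $f_1<\dots<f_k$ be the distinct formal codegrees occurring in it. A rational element of $\U$ equals $1$, and $\FPdim(\C)$ generates $K$. Hence no two conjugates of $\FPdim(\C)$ have a rational ratio other than $1$. The $nk$ formal codegrees $\sigma(f_i)$ are therefore distinct, and $k\leq\kappa/n$.

The numbers $x_i=M_\Lambda m(\Lambda)f_i$ are positive, rational and integral. If $w_i$ is the sum of $\dim(E)$ over all $E$ with $f_E=f_i$, then $\sum_i w_i/x_i=1/M_\Lambda$. Lemma~\ref{landau} gives $x_i\leq(\rank(\C)M)^{2^{k-1}}$. It remains to note that $f_i\leq x_i/m(\Lambda)\leq M^nx_i$.
\end{proof}

For distinct classes $\Lambda$ and $\Lambda'$ put $\eta_\sigma=\lambda_\sigma(\Lambda)/\lambda_\sigma(\Lambda')\in\U$. Let $\fa(\Lambda,\Lambda')$ be the ideal of $\OK$ generated by the elements $\eta_\sigma-1$, $\sigma\in\Gamma$.

\begin{proposition}\label{ideals}
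Let $\Lambda$ be a rational class.
\begin{enumerate}
\item[(i)] For each $\Lambda'\neq\Lambda$ there is $\eta\in\U$ with $\eta\neq1$ and $\|\eta\|\leq2n\log M$, all of whose conjugates are congruent to $1$ modulo $\fa(\Lambda,\Lambda')$.
\item[(ii)] We have $m(\Lambda)\prod_{\Lambda'\neq\Lambda}\fa(\Lambda,\Lambda')\subset\OK$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\eta_\sigma=u/\sigma(u)$, where $u=f_E/f_{E'}$ with $E\in\Lambda$ and $E'\in\Lambda'$. Since $u\notin\QQ$, some $\eta=\eta_\sigma$ is different from $1$. Its norm $\|\eta\|$ is bounded by Proposition~\ref{reduction}. Its conjugates are $\rho(\eta_\sigma)=\eta_{\rho\sigma}/\eta_\rho$ for $\rho\in\Gamma$, and these are congruent to $1$.

(ii) For each $\Lambda'\neq\Lambda$ choose any $\sigma(\Lambda')\in\Gamma$, and put
\[
x=\prod_{\Lambda'\neq\Lambda}\bigl([U_{\sigma(\Lambda')}]-\lambda_{\sigma(\Lambda')}(\Lambda')\bigr)\in\Gr(\C)\otimes\OK.
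\]
By Proposition~\ref{units}, $x$ annihilates every $E\notin\Lambda$. So \eqref{trace} gives
\[
m(\Lambda)\prod_{\Lambda'\neq\Lambda}\bigl(\lambda_{\sigma(\Lambda')}(\Lambda)-\lambda_{\sigma(\Lambda')}(\Lambda')\bigr)=\tau(x)\in\OK.
\]
As the choices vary, the products on the left generate $\prod_{\Lambda'\neq\Lambda}\fa(\Lambda,\Lambda')$.
\end{proof}

\section{Congruences between units}

In this section we bound the denominator. We regard the characters of $\Gamma$ as primitive even Dirichlet characters, and we let $F$ be the largest of their conductors. It is essential that the congruence in Proposition~\ref{ideals}(i) holds for all conjugates of $\eta$, since this lets us replace $\eta$ by a power of a small cyclotomic unit.

\begin{lemma}\label{cyclotomic}
Let $\eta\in\U$, $\eta\neq1$. There exist $\xi\in\U$ and a positive integer $q$ with
\[
\xi\neq1,\qquad\|\xi\|\leq2nF,\qquad q\leq(3n\|\eta\|)^n,
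\]
such that $\xi^q$ lies in the group generated by the conjugates of $\eta$.
\end{lemma}
\begin{proof}
For a character $\chi$ of $\Gamma$ and a totally positive $x\in K$, put $\ell_\chi(x)=\sum_\sigma\chi(\sigma)\log\sigma(x)$. Choose $\chi$ with $\ell_\chi(\eta)\neq0$. It is non-trivial, because $\eta$ has norm $1$. Let $\ff$ be its conductor, let $\zeta$ be $\exp(2\pi i/\ff)$, and let $L\subset K\cap\QQ(\zeta)$ be the fixed field of $\ker\chi$. Let $\beta$ be the norm of $1-\zeta$ from $\QQ(\zeta)$ to $L$. It is totally positive, and
\[
\ell_\chi(\beta)=[K:L]\sum_{a\in(\ZZ/\ff\ZZ)^\times}\chi(a)\log|1-\zeta^a|\neq0,
\]
since the sum is a non-zero multiple of the Dirichlet $L$-value $L(1,\bar\chi)\neq0$ \cite[Theorem 4.9 and Corollary 4.4]{Wa}. The numbers $\log|1-\zeta^a|$ are at most $\log2$ and have non-negative sum, so their absolute values add up to at most $2\ff$. Hence $\sum_{\sigma\in\Gamma}|\log\sigma(\beta)|\leq2[K:L]F$.

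Let $c:\Gamma\to\ZZ$ be the sum of the Galois conjugates of $\chi$. Then $|c(\sigma)|\leq[L:\QQ]$ and $\sum_\sigma c(\sigma)=0$. Moreover, $\varepsilon=\frac1n\sum_\sigma c(\sigma)\sigma$ is a primitive idempotent of $\QQ[\Gamma]$. Put
\[
\xi=\prod_{\sigma\in\Gamma}\sigma(\beta)^{c(\sigma)}.
\]
The conjugates of $1-\zeta$ differ by units, so $\xi\in\U$. The estimates above give $\|\xi\|\leq2nF$, and $\xi\neq1$ because $\ell_\chi(\xi)=n\ell_\chi(\beta)$.

Let $V=\U\otimes\QQ$. By Dirichlet's unit theorem, $V\otimes\mathbb{C}$ is the sum of the non-trivial characters of $\Gamma$, each taken once. So $\varepsilon V$ is an irreducible $\QQ[\Gamma]$-module. It contains $\xi$. It also contains $\varepsilon\eta$, which is non-zero since $\ell_\chi(\varepsilon\eta)=\ell_\chi(\eta)$. Therefore $\xi=\prod_\sigma\sigma(\eta)^{x_\sigma}$ in $V$ for some $x_\sigma\in\QQ$.

Let $Q=\lceil2n\|\eta\|\rceil$. We have $Q\leq3n\|\eta\|$, by \eqref{gap} and $n\geq2$. By Dirichlet's approximation theorem there are integers $1\leq q\leq Q^n$ and $b_\sigma$ such that $|qx_\sigma-b_\sigma|\leq1/Q$ for all $\sigma$. Then
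\[
\Bigl\|\xi^q\prod_\sigma\sigma(\eta)^{-b_\sigma}\Bigr\|\leq\frac{n\|\eta\|}{Q}\leq\frac12<\log2.
\]
By \eqref{gap}, this unit equals $1$.
\end{proof}

The next proof annihilates all roots of unity by a polynomial in one Galois automorphism. This device comes from work on the Manin-Mumford and Tate-Voloch conjectures \cite{Hr,Sca}.

\begin{lemma}\label{lifting}
Let $p$ be a prime and let $v$ be a valuation of $\QQ^{ab}$ with $v(p)=1$. For every $\xi\in\U$, $\xi\neq1$, and every positive integer $q$,
\[
v(\xi^q-1)\leq v(q)+\frac{6np\,\|\xi\|}{\log p}.
\]
\end{lemma}
\begin{proof}
Choose a $q$-th root of unity $\zeta_0$ for which $w=v(\xi-\zeta_0)$ is maximal. For any other $q$-th root of unity $\zeta$ we have $v(\xi-\zeta)\leq v(\zeta_0-\zeta)$. Summing over $\zeta$ gives $v(\xi^q-1)\leq w+v(q)$. It remains to bound $w$.

Put $a=2$ if $p$ is odd and $a=3$ if $p=2$. Let $\phi\in\Gal(\QQ^{ab}/\QQ)$ raise the roots of unity of order prime to $p$ to the power $p$, and those of $p$-power order to the power $a$. It lies in the decomposition group at $p$, so it preserves $v$. The endomorphism
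\[
\Phi=(\phi-p)(\phi-a):\ x\mapsto\phi^2(x)\,\phi(x)^{-p-a}\,x^{pa}
\]
of $(\QQ^{ab})^\times$ kills all roots of unity. The elements $x$ with $v(x)=0$ and $v(x-1)\geq w$ form a $\phi$-stable group containing $\xi/\zeta_0$. Hence $v(\Phi(\xi)-1)\geq w$.

For $u\in\U$ and $j\geq2$, the triangle inequality gives
\[
(j-1)\|u\|\leq\|\phi(u)u^{-j}\|\leq(j+1)\|u\|.
\]
So $\Phi(\xi)\neq1$ and $\|\Phi(\xi)\|\leq(p+1)(a+1)\|\xi\|\leq6p\|\xi\|$. Thus the norm of $\Phi(\xi)-1$ from $K$ to $\QQ$ is a non-zero integer of absolute value at most $\exp(6np\|\xi\|)$. Its valuation is at least $w$, so $w\log p\leq6np\|\xi\|$.
\end{proof}

\begin{theorem}\label{denominator}
Let $\C$ be a fusion category, and let $P$ be the sum of the primes dividing the norm of $\dim(\C)$. Then
\[
\log M(\C)\leq25\,\kappa^3FP.
\]
\end{theorem}
\begin{proof}
We may assume $M>1$. Then $K\neq\QQ$, so $F\geq5$. Put $y=\log M$ and choose $\Lambda$ with $M_\Lambda=M$. Since formal codegrees divide $\dim(\C)$, every prime factor of $M$ divides the norm of $\dim(\C)$. Thus $2\leq\sum_{p\mid M}p\leq P$.

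For each $\Lambda'\neq\Lambda$, apply Lemma~\ref{cyclotomic} to the unit $\eta$ of Proposition~\ref{ideals}(i). We obtain $\xi\neq1$ with $\|\xi\|\leq2nF$ and an integer $q_{\Lambda'}\leq(6n^2y)^n$ such that $\xi^{q_{\Lambda'}}-1\in\fa(\Lambda,\Lambda')$. By Proposition~\ref{ideals}(ii) and Lemma~\ref{lifting}, every valuation $v$ with $v(p)=1$ satisfies
\[
-v(m(\Lambda))\leq\sum_{\Lambda'\neq\Lambda}\Bigl(v(q_{\Lambda'})+\frac{12n^2Fp}{\log p}\Bigr).
\]
The right side depends only on $p$, and the exponent of $p$ in $M$ exceeds it by less than $1$. Multiply by $\log p$ and sum over $p\mid M$. There are at most $\kappa$ classes and $n\leq\kappa$, so
\[
y\leq P+(\kappa-1)\bigl(n\log(6n^2y)+12n^2FP\bigr)\leq\kappa^2\log(6\kappa^2y)+12\kappa^3FP.
\]
Now $\log(6\kappa^2y)\leq\frac{y}{2\kappa^2}+\log(12\kappa^4)\leq\frac{y}{2\kappa^2}+4\kappa$. Hence $y\leq8\kappa^3+24\kappa^3FP\leq25\kappa^3FP$.
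\end{proof}

\section{Effective rank-finiteness for braided fusion categories}

To apply Theorem~\ref{denominator} we must bound $F$ and $P$ by the rank, and we do this by counting twists. As in \cite{JMNR}, we begin with non-degenerate and slightly degenerate categories and then equivariantize. De-equivariantization can greatly increase the rank, so we carry the group action along and count orbits instead of simple objects.

Let $\C$ be spherical and let $\chi$ be a character of $\Gamma$. By (Z1) and (Z4) we have $K\subset\QQ(\zeta_N)$, so $\chi$ defines a character of $(\ZZ/N\ZZ)^\times$. For $x\in\QQ(\zeta_N)$ put $\hat x(\chi)=\varphi(N)^{-1}\sum_a\bar\chi(a)\sigma_a(x)$, where $\varphi$ is Euler's function. By (Z2),
\begin{equation}\label{fourier}
\widehat{S_{\be A}}(\chi)=\sum_BS_{\be B}S_{BA}\cdot\frac1{\varphi(N)}\sum_{a\in(\ZZ/N\ZZ)^\times}\bar\chi(a)\,\theta_A^a\,\theta_B^{a^{-1}}.
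\end{equation}

\begin{lemma}\label{conductor}
Let $\C$ be a fusion category and let $\chi$ be a character of $\Gamma$ of conductor $\ff$. Let $\ff'$ be the product of the odd primes dividing $\ff$. Then $\ff\leq4n\ff'$. Moreover, there are simple objects $A,B$ of $\Z(\tilde\C)$ such that $\ff$ divides the least common multiple of the orders of $\theta_A$ and $\theta_B$.
\end{lemma}
\begin{proof}
If $p^c$ exactly divides $\ff$, then the order of $\chi$ is divisible by $p^{c-1}$ for odd $p$, and by $2^{c-2}$ for $p=2$. This order divides $n$, which gives the first claim.

For the second, replace $\C$ by $\tilde\C$; this does not change $K$. The $\QQ$-span of the dimensions of objects of $\Z(\C)$ is a subalgebra of $\QQ(\zeta_N)$, hence a field. It contains each $\dim(\C)/f_E$, and so it contains $\dim(\C)$ by \eqref{class}. Therefore it contains $K$ and is spanned by the numbers $S_{\be A}$. The $\QQ$-linear map $x\mapsto\hat x(\chi)$ is non-zero on $K$ by linear independence of automorphisms, so it is non-zero on some $S_{\be A}$. Then the inner sum in \eqref{fourier} is non-zero for some $B$. The function $a\mapsto\theta_A^a\theta_B^{a^{-1}}$ depends only on $a$ modulo the least common multiple of the two orders, so the same is true of $\chi$.
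\end{proof}

A root of unity is uniquely the product of one of odd order, which we call its \emph{odd part}, and one of $2$-power order. The following lemma compares the sectors of the center by means of the modular group, in the spirit of the study of super-modular categories in \cite{BRWZ}.

\begin{lemma}\label{oddpart}
Let $\B$ be a ribbon fusion category whose symmetric center is pointed, with a $2$-group $J$ of simple objects. For every simple object $A$ of $\Z(\B)$ there are simple objects $X,Y$ of $\B$ such that $\theta_A$ and $\theta_X\theta_Y^{-1}$ have the same odd part.
\end{lemma}
\begin{proof}
Write $N=2^cN'$ with $N'$ odd. The decomposition
\[
SL_2(\ZZ/N\ZZ)=SL_2(\ZZ/2^c\ZZ)\times SL_2(\ZZ/N'\ZZ)
\]
gives factorizations $S=S_2S'$ and $T=T_2T'$. Here $T'$ is the diagonal matrix of odd parts of twists. These matrices act on the vector space with basis $e_B$, indexed by the simple objects $B$ of $\Z(\B)$.

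View $J$ inside $\Z(\B)$, and for $j\in J$ define $\pi_je_B=e_{j\otimes B}$. The double braiding of $j$ and $B$ is a scalar $b(j,B)$. The functions $b(-,B)$, $\theta$ and $\dim$ are characters of $J$, and $\dim(j)=\pm1$. Since $\theta_{j\otimes B}=b(j,B)\theta_j\theta_B$ and $J$ is a $2$-group, $T'$ commutes with each $\pi_j$. So $T'$ preserves
\[
W'=\{z:\pi_jz=\dim(j)z\text{ for all }j\in J\}.
\]
By the Verlinde formula, $S\pi_jS^{-1}$ is diagonal with entries $S_{jB}/S_{\be B}$. Such an entry equals $\dim(j)$ exactly when $b(j,B)=1$. Hence $W=SW'$ is spanned by the $e_B$ with $B$ centralizing $J$. The space $W$ is stable under $T'$ and $ST'S^{-1}$. These generate the image of $SL_2(\ZZ/N'\ZZ)$, so $W$ is stable under $S'$.

Let $z=\sum_{j\in J}\dim(j)e_{j\otimes A}\in W'$. If $j\otimes A\cong A$ then $\dim(j)=1$, so $z\neq0$. It is an eigenvector of $T'$, with eigenvalue the odd part of $\theta_A$. Since $S_2$ commutes with $T'$, the same holds for $S_2z=S'^{-1}Sz\in W$. Thus some simple object $B$ centralizing $J$ has a twist with the same odd part as $\theta_A$.

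Finally, the subcategories $\B$ and $\B^\rev$ of $\Z(\B)$ are each other's centralizers, and they intersect in the symmetric center of $\B$. By the double centralizer theorem \cite[Theorem 3.10]{DGNO}, the centralizer of $J$ is $\B\vee\B^\rev$. So $B$ is a summand of $X\otimes Y$ with $X\in\B$ and $Y\in\B^\rev$ simple. Its twist is $\theta_X\theta_Y^{-1}$, where both twists are taken in $\B$.
\end{proof}

\begin{proposition}\label{orbits}
Let $\D$ be a non-degenerate or slightly degenerate braided fusion category. Suppose that a group $G$ acts on $\D$ by braided autoequivalences, with $s$ orbits on the simple objects. Then $\D$ has at most $s$ distinct formal codegrees, and
\[
\log M(\D)\leq3200\,s^{16}.
\]
\end{proposition}
\begin{proof}
The case $s=1$ is trivial, so let $s\geq2$. The ring $\Gr(\D)$ is commutative, so the formal codegrees are the eigenvalues of $\sum_X[X][X^*]$. This element lies in the subring $\Gr(\D)^G$, which has rank $s$. Hence $n\leq\kappa\leq s$.

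The braiding lifts to $\tilde\D$ and makes it a ribbon category. Its symmetric center is the preimage of that of $\D$, so it is pointed of rank $2$ or $4$. The twist of a simple object $(X,j)$ is the ratio of $j$ to the Drinfeld morphism $u_X:X\to X^{**}$. Its square is therefore $|X|^2/\Tr(u_X)^2$, which depends only on the $G$-orbit of $X$. So the twists of $\tilde\D$ have at most $s$ distinct odd parts. By Lemma~\ref{oddpart}, the twists of $\Z(\tilde\D)$ have at most $s^2$ distinct odd parts.

Let $q$ be the order of one of these odd parts. By (Z2), the number of squares in $(\ZZ/q\ZZ)^\times$ is at most $s^2$, that is,
\[
\prod_{p^c\|q}\frac{\varphi(p^c)}2\leq s^2.
\]
In particular, every prime factor of $q$ is at most $2s^2+1$. By (Z3) for $\tilde\D$,
\[
P\leq2+3+5+7+9+\dots+(2s^2+1)=(s^2+1)^2+1\leq2s^4.
\]
The ratio of $(\varphi(p^c)/2)^2$ to $p^c$ is $1/3$ for $p^c=3$, is $4/5$ for $p^c=5$, and is at least $1$ for all other odd prime powers. So $q\leq4s^4$, and Lemma~\ref{conductor} gives $F\leq4s(4s^4)^2=64s^9$. Now Theorem~\ref{denominator} yields $\log M(\D)\leq25s^3\cdot64s^9\cdot2s^4=3200s^{16}$.
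\end{proof}

\begin{theorem}\label{braided}
Let $\C$ be a braided fusion category of rank $r$. Then
\begin{equation}\label{main}
\log_2\FPdim(\C)\leq2^{r-1}+10^4\,r^{16}\,2^{r/2}.
\end{equation}
If $\C$ is non-degenerate or slightly degenerate and is not weakly integral, the term $2^{r-1}$ can be omitted.
\end{theorem}
\begin{proof}
If $\C$ is weakly integral, all formal codegrees are integers by Proposition~\ref{units}. Then \eqref{class} expresses $1$ as a sum of at most $r$ unit fractions, so $\log_2\FPdim(\C)<2^{r-1}$. Assume from now on that $n\geq2$.

Let $\Rep(G)$ be the maximal Tannakian subcategory of the symmetric center of $\C$. Then $\C\cong\D^G$, where $\D$ is non-degenerate or slightly degenerate and $G$ acts by braided autoequivalences \cite[Section 4.2]{DGNO}. We have $\FPdim(\C)=|G|\FPdim(\D)$, so $\C$ and $\D$ have the same field $K$. Let $s$ be the number of orbits of simple objects of $\D$, and let $t$ be the number of irreducible representations of $G$. The unit object of $\D$ gives $t$ simple objects of $\C$, and every other orbit gives at least one. So $t+s-1\leq r$. Also $\rank(\D)\leq s|G|$, and $s\geq n\geq2$ by Proposition~\ref{orbits}.

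Apply Propositions~\ref{reduction} and~\ref{orbits} to $\D$. With $M=M(\D)$ we obtain
\[
\log_2\FPdim(\C)\leq(2^{s/2-1}+1)\log_2|G|+2^{s/2-1}\log_2(sM)+s\log_2M.
\]
Since $\log_2|G|<2^{t-1}$, the first term is at most $2^{s/2+t-1}\leq2^{r-s/2}\leq2^{r-1}$. It vanishes if $G$ is trivial. Both $\log_2s$ and $\log_2M$ are at most $4620s^{16}$, and $s\leq1.1\cdot2^{s/2}$. So the other two terms add up to at most $2.1\cdot4620\,s^{16}2^{s/2}\leq10^4r^{16}2^{r/2}$.
\end{proof}

\begin{corollary}\label{crossed}
The bound \eqref{main} holds for every $G$-crossed braided fusion category $\C$ of rank $r$, for every group $G$. In particular, $\FPdim(\C)\leq2^{2^r}$ if $r\geq300$.
\end{corollary}
\begin{proof}
Let $a\leq r$ be the number of non-zero components of the grading. The trivial component $\C_e$ is braided of rank at most $r-a+1$, and $\FPdim(\C)=a\FPdim(\C_e)$ by \cite[Proposition 8.20]{ENO}. Apply Theorem~\ref{braided} to $\C_e$, and note that
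\[
2^{r-1}-2^{r-a}\geq2^{a-1}-1\geq\log_2a.
\]
The last claim follows because $10^4r^{16}\leq2^{r/2-1}$ for $r\geq300$.
\end{proof}

\begin{remark}\label{finite}
The fusion coefficients of $\C$ are at most $\FPdim(\C)^{1/2}$, so \eqref{main} confines $\Gr(\C)$ to an explicit finite list. By Ocneanu rigidity \cite[Section 2.7]{ENO}, a fusion ring has finitely many categorifications, each with finitely many braidings. This recovers the finiteness theorems of \cite{BNRW} and \cite{JMNR} without the $S$-unit theorem. Whether a given ring has a braided categorification is decided by a finite system of polynomial conditions. Hence there is an algorithm which, given $r$, lists the Grothendieck rings of all braided fusion categories of rank $r$.
\end{remark}

\section{Fusion categories without a braiding}

The braiding was used only to bound $F$ and $P$. For an arbitrary fusion category both are controlled by the primes dividing the global dimension.

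\begin{theorem}\label{general}
Let $\C$ be a fusion category of rank $r$, and let $R$ be the product of the primes dividing the norm of $\dim(\C)$. Then
\[
\log\FPdim(\C)\leq100\,r^5R^2\,2^{r/n}.
\]
\end{theorem}
\begin{proof}
We may assume $r\geq2$. We have $P\leq R$. By Lemma~\ref{conductor} and (Z3) for $\tilde\C$, we have $F\leq4nR$. Theorem~\ref{denominator} gives $\log M\leq y$, where $y=100r^4R^2$. By Proposition~\ref{reduction},
\[
\log\FPdim(\C)\leq2^{r/n}y+ny\leq(1+n/2)\,2^{r/n}y\leq r\,2^{r/n}y.\qedhere
\]
\end{proof}

When $n$ is odd, the dependence on the primes can be traded for a dependence on the field, at the cost of effectivity. We use the following case of a theorem of Corvaja and Zannier \cite[Corollary 1 and (1.3)]{CZ}. For a fixed field $K$ and $\epsilon>0$, there is a constant $c\geq0$ such that all multiplicatively independent $u,u'\in\U$ satisfy
\begin{equation}\label{gcd}
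\log\bigl|\OK/(u-1,u'-1)\bigr|\leq\epsilon\max(\|u\|,\|u'\|)+c.
\end{equation}

\begin{theorem}\label{odd}
Fix a number field of odd degree. Up to equivalence, only finitely many fusion categories of a given rank have Frobenius-Perron dimension in this field.
\end{theorem}
\begin{proof}
The field has finitely many subfields, so we may fix $K$, of odd degree $n$, as well as the rank $r$. Let $\Lambda\neq\Lambda'$ be rational classes, and let $\eta$ be as in Proposition~\ref{ideals}(i). The module $\U\otimes\QQ$ has no non-zero $\Gamma$-invariant vector, and $\Gamma$ has no character of order $2$. So this module has no one-dimensional submodule, and some conjugate $\eta'$ of $\eta$ is multiplicatively independent of $\eta$.

Both $\eta-1$ and $\eta'-1$ lie in $\fa(\Lambda,\Lambda')$. Taking $\epsilon=1/(4rn)$ in \eqref{gcd}, we get
\[
\log\bigl|\OK/\fa(\Lambda,\Lambda')\bigr|\leq\frac{\log M}{2r}+c,
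\]
where $c$ depends only on $K$ and $r$. An ideal contains its index. So by Proposition~\ref{ideals}(ii), $M_\Lambda$ divides the product of these indices over $\Lambda'\neq\Lambda$. Hence $\log M\leq\frac12\log M+rc$, and $M$ is bounded. By Proposition~\ref{reduction}, $\FPdim(\C)$ is bounded, and we conclude as in Remark~\ref{finite}.
\end{proof}

In prime degree the field need not be fixed in advance. To see this we use a Gauss sum estimate for the formal codegrees. For the global dimension of a spherical category, a sharper estimate of this kind is due to Schopieray \cite{Sch}.

\begin{proposition}\label{smallconductor}
For each $r$ there is a constant $c(r)$ with the following property. If $\C$ has rank $r$ and is not weakly integral, then $\Gamma$ has a non-trivial character of conductor at most $c(r)$.
\end{proposition}
\begin{proof}
Let $\delta$ be the maximum of $\sqrt\ff/\varphi(\ff)$ over the conductors $\ff$ of the non-trivial characters of $\Gamma$. This function of $\ff$ tends to $0$, so it suffices to show that $\delta\geq1/(16rH^2)$, where $H=r^{2^{r-1}}$. Suppose this fails.

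Apply \eqref{fourier} to $\tilde\C$ with $A=A_E$, so that $\theta_A=1$ and $S_{\be A}=1/(2f_E)$. Let $\chi\neq1$ have conductor $\ff$, and let $q$ be the order of $\theta_B$. The average over $a$ in \eqref{fourier} vanishes unless $\ff$ divides $q$. In that case it is $1/\varphi(q)$ times a Gauss sum of absolute value $0$ or $\sqrt\ff$. Since $S$ is unitary, $\sum_B|S_{\be B}S_{BA}|\leq1$, and hence $|\widehat{S_{\be A}}(\chi)|\leq\delta$. Fourier inversion on $\Gamma$ gives
\[
\Bigl|\frac1{\sigma(f_E)}-\frac1{f_E}\Bigr|\leq4r\delta<\frac1{4H^2}\qquad\text{for all }\sigma\text{ and }E.
\]
If $f_E\leq H$, it follows that $\sigma(f_E)\leq2H$, and then that $|\sigma(f_E)-f_E|<1/2$, for all $\sigma$. All conjugates of the algebraic integer $\sigma(f_E)-f_E$ then have absolute value less than $1$, so it is zero. Thus every formal codegree that is at most $H$ is an integer.

List the distinct formal codegrees in increasing order. If the first $j-1$ are integers, then the $j$-th is at most $H$ by Lemma~\ref{landau} and \eqref{class}, so it is an integer too. By induction $\FPdim(\C)$ is an integer, a contradiction.
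\end{proof}

\begin{corollary}
Up to equivalence, only finitely many fusion categories of a given rank have a Frobenius-Perron dimension of odd prime degree over $\QQ$.
\end{corollary}
\begin{proof}
An abelian field of prime degree is determined by any one of its non-trivial characters. So Proposition~\ref{smallconductor} leaves finitely many fields $K$, and Theorem~\ref{odd} applies to each.
\end{proof}

\begin{remark}\label{open}
Two things are missing from a full answer to Ostrik's question. First, in composite degree we have not shown that only finitely many fields $K$ occur. Second, the conjugates of a quadratic unit are multiplicatively dependent, so \eqref{gcd} does not apply to them; the same exception arises in \cite{CRZ}. This difficulty already appears for near-group fusion rules with a fixed group and growing multiplicity. By Theorem~\ref{general}, any infinite family of fusion categories of fixed rank must have global dimensions involving arbitrarily large primes.
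\end{remark}

\begin{remark}
We do not expect \eqref{main} to be sharp. The denominator in Proposition~\ref{orbits} is only singly exponential, and the second exponential comes entirely from Landau's argument, that is, from rational Egyptian fractions. It would be interesting to know whether $\log\FPdim(\C)$ is bounded by a polynomial in the rank. We do not know this even for integral modular categories.
\end{remark}

\end{document}
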